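# A short proof of the Transference Theorem for flip processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Transference Theorem of Garbe, Hladký, Šileikis and Skerman says that a flip process on a large graph follows a deterministic graphon trajectory in the cut norm. We give a short proof, which includes the construction of the trajectories. A single comparison inequality yields their existence, uniqueness and continuity, as well as the theorem itself. Beyond basic calculus and measure theory, we use only the Azuma–Hoeffding inequality. The proof also improves the exponent in the failure probability from order $\varepsilon^3n^2$ to order $\varepsilon^2n^2$.

## 1. Introduction

### 1.1 Definitions

We use the definitions of [1]. Fix $k\ge2$ (for $k=1$ nothing moves and all statements are trivial), and put
$$\kappa=k(k-1),\qquad L=\kappa^2\,2^{\kappa/2-1}.$$

A *rule* of order $k$ is a stochastic matrix $(\mathcal R_{F,H})$ indexed by the graphs on $[k]$. Its *flip process* $G_0,G_1,\dots$ starts from a given graph $G_0$ on $[n]$, where $n\ge k$. Each step picks a uniformly random tuple $(v_1,\dots,v_k)$ of distinct vertices and reads off the graph $F$ on $[k]$ that they induce. It then replaces this copy of $F$ by $H$ with probability $\mathcal R_{F,H}$.

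Let $(\Omega,\pi)$ be an atomless probability space. *Kernels* are the symmetric elements of $L^\infty(\Omega^2)$, and *graphons* are the kernels with values in $[0,1]$. The *cut norm* is
$$\|D\|_\square=\sup_{A,B\subseteq\Omega}\Big|\int_{A\times B}D\,\Big|\ \le\ \|D\|_\infty .$$
Fix a partition of $\Omega$ into *cells* $\Omega_1,\dots,\Omega_n$ of measure $1/n$. Let $W_i$ be the graphon that equals $1$ on $\Omega_u\times\Omega_v$ if $uv$ is an edge of $G_i$, and $0$ otherwise.

For a graph $F$ on $[k]$, write $F_{ab}\in\{0,1\}$ for its adjacency matrix. For a kernel $W$ and $x\in\Omega^k$, put
$$p_F^W(x)=\prod_{cd\in E(F)}W(x_c,x_d)\prod_{cd\notin E(F)}\bigl(1-W(x_c,x_d)\bigr),$$
where the products are over unordered pairs of distinct vertices. Put also
$$q_{ab}(F)=\sum_H\mathcal R_{F,H}(H_{ab}-F_{ab})\in[-1,1].$$
Let $x_1,\dots,x_k$ be independent with law $\pi$. The *velocity* at $W$ is
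$$V(W)(y,z)=\sum_{a\ne b}\sum_F q_{ab}(F)\;\mathbb E\bigl[p_F^W(x)\mid x_a=y,\ x_b=z\bigr],\tag{1}$$
where the first sum is over the $\kappa$ ordered pairs. It is a kernel, because exchanging $y$ and $z$ exchanges the terms $(a,b)$ and $(b,a)$.

The *trajectory* $t\mapsto\Phi^tU$ of a graphon $U$ is the kernel-valued solution of $X'_t=V(X_t)$ with $X_0=U$. The derivative is taken in $\|\cdot\|_\infty$. For $T>0$, the quantity to be bounded is
$$\Delta=\max_{0\le i\le Tn^2}\bigl\|W_i-\Phi^{i/n^2}W_0\bigr\|_\square .$$

### 1.2 What was known

Garbe, Hladký, Šileikis and Skerman showed that trajectories exist, are unique, and remain graphons for $t\ge0$ [1, Theorem 4.5]. They also showed that $\Phi^t$ is Lipschitz in the cut norm [1, Theorem 4.16]. Their main result is the following.

**Transference Theorem** ([1, Theorem 5.1]). *For every $k$ there is $C>0$ such that, for every rule of order $k$, every graph $G_0$ on $[n]$ and all $T,\varepsilon>0$,*
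$$\mathbb P(\Delta\ge\varepsilon)\le\frac{CTe^{CT}}{\varepsilon}\exp\Bigl((2\ln2)\,n-\frac{C\varepsilon^3n^2}{e^{CT}}\Bigr).\tag{2}$$

We know of no other proof. The later papers [2, 3] quote the theorem from [1].

### 1.3 What is new

We prove the following without using any result of [1].

**Theorem 1.** *For every rule of order $k$:*

**(a)** *Every graphon $U$ has a unique trajectory $(\Phi^tU)_{t\ge0}$, and it consists of graphons.*

**(b)** *For all graphons $U,W$ and all $t\ge0$, we have $\|\Phi^tU-\Phi^tW\|_\square\le e^{Lt}\|U-W\|_\square$.*

**(c)** *For every graph $G_0$ on $[n]$ and all $T,\varepsilon>0$,*
$$\mathbb P(\Delta\ge\varepsilon)\le2\cdot4^n\exp\Bigl(-\frac{\varepsilon^2n^2}{32\kappa^2Te^{2LT}}\Bigr).\tag{3}$$

In Section 6 we check that (2) follows for all values of the parameters. Moreover, on the event $\Delta<\varepsilon$, part (b) gives
$$\|W_i-\Phi^{i/n^2}U\|_\square<\varepsilon+e^{LT}\|W_0-U\|_\square$$
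for every graphon $U$ and all $i\le Tn^2$. This contains the form of the theorem stated in the introduction of [1].

The idea is to regard Euler's scheme and the flip process as approximate solutions of the same integral equation. This removes the two laborious parts of the original proof.

* **There is no separate invariance argument.** In [1], trajectories are first constructed among kernels. Showing that they remain graphons then takes a pointwise representation of $L^\infty$-valued integrals, a differential Grönwall inequality, a first-exit argument, and an approximation from the interior. Here an Euler step maps graphons to graphons, so the construction never leaves them.

* **There are no time blocks.** In [1], time is cut into blocks of $\delta n^2$ steps. In each block the velocity is frozen, and the process is compared with a restarted trajectory through a second-order estimate. The errors are then propagated by induction and interpolated within blocks. Here one martingale per cut covers the whole time interval.

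The tools are classical. Existence through Euler's scheme is the Cauchy–Lipschitz method. Combining a martingale bound with Grönwall's inequality goes back to Kurtz [4]; see also [5]. Warnke [6] used this combination to simplify Wormald's differential equation method for finitely many real variables, with the same gain from a cube to a square. The estimates in Lemma 2 appear in [1, Lemmas 4.8 and 4.10]. We reprove them, treating both norms at once by the telescoping argument of the Lovász–Szegedy counting lemma [7].

## 2. The velocity

For a kernel $D$ and measurable $f,g:\Omega\to[0,1]$,
$$\Big|\int_{\Omega^2}D(y,z)f(y)g(z)\Big|\le\|D\|_\square.\tag{4}$$
Indeed, the left side does not decrease when $f$ is replaced by the indicator of the better of the two sets $\{y:\pm\int D(y,\cdot)\,g>0\}$. Then $g$ can be replaced in the same way.

If $D$ is constant on products of cells, the sets so obtained are unions of cells. In that case $\|D\|_\square$ is attained on one of the $4^n$ *boxes*, by which we mean the sets $A\times B$ with $A$ and $B$ unions of cells.

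For a graphon $W$, consider the following *sampling experiment*. Choose $x_1,\dots,x_k$ independently from $\pi$. Form $F$ by joining each pair $cd$ independently with probability $W(x_c,x_d)$. Then choose $H$ with probability $\mathcal R_{F,H}$. Since $p_F^W(x)$ is the probability of $F$ given $x$, formula (1) reads
$$V(W)(y,z)=\sum_{a\ne b}\mathbb E\bigl[H_{ab}-F_{ab}\mid x_a=y,\ x_b=z\bigr].\tag{5}$$

From now on, $\|\cdot\|$ denotes either $\|\cdot\|_\infty$ or $\|\cdot\|_\square$.

**Lemma 2.** *Let $U$ and $W$ be graphons.*

*(i) We have $\|V(W)\|\le\kappa$, and $W+hV(W)$ is a graphon for $0\le h\le1/\kappa$.*

*(ii) We have $\|V(U)-V(W)\|\le L\|U-W\|$.*

*Proof.* (i) Each term of (5) is a number in $[0,1]$ minus $W(y,z)$. Hence $-\kappa W\le V(W)\le\kappa(1-W)$, which gives both claims.

(ii) In (1), change $U$ to $W$ one factor of $p_F$ at a time. This writes $V(U)-V(W)$ as a sum of $\kappa\cdot2^{\kappa/2}\cdot\kappa/2=L$ terms of the form
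$$\pm q_{ab}(F)\;\mathbb E\bigl[(U-W)(x_c,x_d)\,\rho(x)\mid x_a=y,\ x_b=z\bigr].$$
Here $\rho$ is a product of $[0,1]$-valued factors, one for each pair other than $cd$. Each factor depends only on the two variables of its pair. Every term is thus bounded by $\|U-W\|_\infty$, which settles the first norm.

The integral of such a term over $A\times B$ is
$$\pm q_{ab}(F)\;\mathbb E\bigl[(U-W)(x_c,x_d)\cdot\rho(x)\mathbf 1_A(x_a)\mathbf 1_B(x_b)\bigr].$$
Fix all variables except $x_c$ and $x_d$. No factor of $\rho(x)\mathbf 1_A(x_a)\mathbf 1_B(x_b)$ involves both of them, so this product has the form $f(x_c)g(x_d)$ with $0\le f,g\le1$. By (4), the integral is at most $\|U-W\|_\square$ in absolute value. ∎

## 3. The comparison inequality

A *path* is a graphon-valued map $X$ on $[0,T]$ that is piecewise constant or $\|\cdot\|_\infty$-continuous. Its *defect* in the norm $\|\cdot\|$ is
$$\operatorname{def}(X)=\sup_{0\le t\le T}\Big\|X_t-X_0-\int_0^tV(X_s)\,ds\Big\|.$$
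The integral is a Riemann integral in $L^\infty(\Omega^2)$. Its Riemann sums converge in both norms, so the triangle inequality for integrals holds in both.

**Lemma 3.** *For all paths $X,Y$ and all $t\in[0,T]$, in either norm,*
$$\|X_t-Y_t\|\le e^{Lt}\bigl(\|X_0-Y_0\|+\operatorname{def}(X)+\operatorname{def}(Y)\bigr).$$

*Proof.* Let $\alpha$ be the expression in parentheses, and let $\varphi(t)=\|X_t-Y_t\|$. Lemma 2(ii) gives $\varphi(t)\le\alpha+L\int_0^t\varphi$. Iterating this inequality gives, for every $m$,
$$\varphi(t)\le\alpha\sum_{j<m}\frac{(Lt)^j}{j!}+\frac{(Lt)^m}{m!}\sup\varphi .$$
Let $m\to\infty$. ∎

A sequence of graphons $U_0,U_1,\dots$ and a mesh $h>0$ define the *staircase* path $X_t=U_{\lfloor t/h\rfloor}$. For $j=\lfloor t/h\rfloor$ we have
$$\int_0^tV(X_s)\,ds=h\sum_{i<j}V(U_i)+(t-jh)V(U_j).$$
Therefore
$$\operatorname{def}(X)\le\kappa h+\max_{j\le T/h}\Big\|\sum_{i<j}\bigl(U_{i+1}-U_i-hV(U_i)\bigr)\Big\|.\tag{6}$$
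For Euler's scheme the sum vanishes. For the flip process we will see that it is small in the cut norm.

## 4. Trajectories: proof of (a) and (b)

Fix $T$. For $0<h\le1/\kappa$, put $U_0=U$ and $U_{i+1}=U_i+hV(U_i)$. These are graphons by Lemma 2(i). By (6), their staircase $X^h$ has defect at most $\kappa h$. So Lemma 3 gives
$$\|X_t^h-X_t^{h'}\|_\infty\le\kappa(h+h')e^{LT}\qquad(0\le t\le T).$$
The graphons form a closed subset of $L^\infty(\Omega^2)$. Hence, as $h\to0$, the paths $X^h$ converge uniformly to a graphon-valued map $X$. It is continuous, because $\|X^h_t-X^h_s\|_\infty\le\kappa(|t-s|+h)$.

Since $V$ is Lipschitz, we may pass to the limit in the bound on the defect, obtaining
$$X_t=U+\int_0^tV(X_s)\,ds .$$
The integrand is continuous, so $X'=V(X)$.

Conversely, every graphon-valued solution of $X'=V(X)$ has defect zero. Lemma 3 therefore gives both uniqueness and (b). In particular, the solutions for different $T$ agree, and they define $\Phi^tU$ for all $t\ge0$.

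Uniqueness holds among kernel-valued solutions too. Such solutions are bounded on $[0,T]$. For $\|\cdot\|_\infty$, the proofs of Lemmas 2(ii) and 3 work on any bounded set of kernels, with a larger constant in place of $L$. ∎

## 5. Transference: proof of (c)

We use the maximal form of the Azuma–Hoeffding inequality ([8]; a short proof is in [6, Lemma 7]). If $M_0=0,M_1,\dots,M_N$ is a martingale with $|M_{j+1}-M_j|\le\beta$, then for $r>0$,
$$\mathbb P\bigl(\max_{j\le N}|M_j|\ge r\bigr)\le2\exp\bigl(-r^2/(2N\beta^2)\bigr).$$

Put $\lambda=\frac12\varepsilon e^{-LT}$ and $\sigma=\kappa\sqrt{T/n}$. The right side of (3) is then $2\cdot4^ne^{-n\lambda^2/(8\sigma^2)}$. We may assume that $Tn^2\ge1$ and $\varepsilon\le1$, since otherwise $\Delta<\varepsilon$ always. We may also assume that $2\sigma\le\lambda$, since otherwise the right side exceeds $1$. These assumptions give $\kappa/n^2\le\sigma\le1$.

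**One step.** Fix a box $Q$ and let $\xi_i=n^2\int_Q(W_{i+1}-W_i)$. A step changes at most $\kappa$ ordered pairs, so $|\xi_i|\le\kappa$. Write $\mathbb E_i$ for expectation given $G_0,\dots,G_i$. We claim that
$$\Big|\mathbb E_i\xi_i-\int_QV(W_i)\Big|\le\frac{\kappa^2}{n}.\tag{7}$$

Fix $G_0,\dots,G_i$, run the sampling experiment on $W_i$, and put
$$Z=\sum_{a\ne b}\mathbf 1_Q(x_a,x_b)(H_{ab}-F_{ab}).$$
Then $|Z|\le\kappa$, and $\mathbb EZ=\int_QV(W_i)$ by (5).

Let $S$ be the event that $x_1,\dots,x_k$ lie in distinct cells, so that $\mathbb P(S^c)\le\kappa/(2n)$. Given $S$, the indices of these cells form a uniformly random tuple of distinct vertices, and $F$ is the graph they induce in $G_i$. The experiment conditioned on $S$ is therefore exactly one step of the flip process, and $\mathbb E[Z\mid S]=\mathbb E_i\xi_i$. Now (7) follows from
$$\bigl|\mathbb E[Z\mid S]-\mathbb EZ\bigr|=\mathbb P(S^c)\,\bigl|\mathbb E[Z\mid S]-\mathbb E[Z\mid S^c]\bigr|\le\frac{\kappa}{2n}\cdot2\kappa .$$

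**All steps.** For $0\le j\le Tn^2$, put
$$D_j=\sum_{i<j}\bigl(W_{i+1}-W_i-n^{-2}V(W_i)\bigr),\qquad M_j=\sum_{i<j}(\xi_i-\mathbb E_i\xi_i).$$
By (7),
$$\Big|\int_QD_j\Big|\le\frac{|M_j|}{n^2}+\frac{\kappa^2T}{n}=\frac{|M_j|}{n^2}+\sigma^2 .$$
The martingale $(M_j)$ has increments bounded by $2\kappa$, so
$$\mathbb P\bigl(\max_j|M_j|\ge\lambda n^2\bigr)\le2e^{-\lambda^2n^2/(8\kappa^2T)}=2e^{-n\lambda^2/(8\sigma^2)}.$$

By (1), each $D_j$ is constant on products of cells, so its cut norm is attained on a box. Take a union bound over the $4^n$ boxes. Outside an event whose probability is at most the right side of (3), we get $\max_j\|D_j\|_\square<\lambda+\sigma^2$.

In that case, by (6), the staircase of $W_0,W_1,\dots$ with mesh $n^{-2}$ has cut-norm defect less than
$$\kappa/n^2+\lambda+\sigma^2\le\lambda+2\sigma\le2\lambda .$$
The trajectory $t\mapsto\Phi^tW_0$ has the same starting point and defect zero. Lemma 3 gives $\Delta<2\lambda e^{LT}=\varepsilon$. ∎

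## 6. The bound in its original form

We deduce (2) with $C=\max\{4L,\,512\kappa^3\}$.

Up to time $T$, both the process and the trajectory stay within $\kappa T$ of $W_0$ in the cut norm. Hence $\Delta\le2\kappa T$, and we may assume that $\varepsilon\le2\kappa T$. The prefactor in (2) is then at least $C/(2\kappa)\ge2$.

Next, $e^{(C-2L)T}\ge e^{CT/2}\ge C^2T^2/8$. The ratio of the negative terms in the exponents of (2) and (3) is therefore
$$\frac{C\varepsilon^3n^2e^{-CT}}{\varepsilon^2n^2/(32\kappa^2Te^{2LT})}=\frac{32\kappa^2C\varepsilon T}{e^{(C-2L)T}}\le\frac{64\kappa^3CT^2}{C^2T^2/8}=\frac{512\kappa^3}{C}\le1 .$$
Since $4^n=e^{(2\ln2)n}$, inequality (3) implies (2). This completes the proof of the Transference Theorem. ∎

## 7. Two remarks

Neither remark is needed above.

**The rate is optimal.** By (3), we have $\Delta<8\kappa e^{LT}\sqrt{T/n}$ with probability at least $1-2(4/e^2)^n$. For fixed $T$ this is $O(n^{-1/2})$, whereas (2) gives only $O(n^{-1/3})$.

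For a matching lower bound, take the rule of order $2$ that always inserts the edge, started from the empty graph. Its trajectory is the constant $p=1-e^{-2t}$. At time $t=i/n^2$, every value $D_{uv}$ of $W_i-p$ has modulus at least $\mu=\min\{p,1-p\}$. For independent random signs $\tau_v$, Khintchine's inequality gives
$$\mathbb E\Big|\sum_vD_{uv}\tau_v\Big|\ge\Big(\frac13\sum_vD_{uv}^2\Big)^{1/2}\ge\mu\sqrt{n/3}.$$
So some signs $\tau'_u,\tau_v$ satisfy $n^{-2}\sum_{u,v}D_{uv}\tau'_u\tau_v\ge\mu/\sqrt{3n}$. These signs split $\Omega^2$ into four boxes, whence $\|W_i-p\|_\square\ge\mu/(4\sqrt{3n})$. Taking $i=\lfloor Tn^2\rfloor$ shows that $\Delta$ is always of order at least $n^{-1/2}$ for this process.

**Negative times.** Theorems 4.5 and 4.16 of [1] also treat negative times, and the former allows any initial kernel. These extensions follow quickly.

The Picard–Lindelöf theorem says that a locally Lipschitz vector field on a Banach space has a unique maximal solution through each point, defined on an open interval. Applied to $V$, it defines $\Phi^tW$ for every kernel $W$. Uniqueness gives $\Phi^t\Phi^uW=\Phi^{t+u}W$, with correspondingly shifted domains.

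For a graphon $W$, part (a) shows that the times at which $\Phi^tW$ is a graphon form an interval $I\supseteq[0,\infty)$. The solution is $\kappa$-Lipschitz on $I$. If $I$ has a finite left endpoint, the solution therefore converges there to a graphon and extends past it. So $I$ is closed. Finally, Lemma 3 with $-V$ in place of $V$ gives (b), with the factor $e^{L|t|}$, at negative times at which both trajectories are graphons.
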